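\documentclass{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\Pol}{\mathcal P}
\newcommand{\tP}{\widetilde P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hotimes}{\hat\otimes}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Imag}{\operatorname{Im}}
\newenvironment{proof}{\noindent{\it Proof}. }{\quad$\blacksquare$\medskip}

\begin{document}

\begin{center}{\Large\bf Completeness of polynomials and the moment problem\\ for L\'evy processes,
with an application\\[1mm] to lacunary compound Poisson processes}\end{center}
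\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent If the L\'evy measure of a L\'evy process has an exponential moment, then, by a theorem of Lytvynov, the $L^2$-space of the process decomposes into explicitly described spaces of orthogonal polynomials. What is the exact range of this result? We answer this question for real-valued processes on a manifold, allowing a Gaussian part and a L\'evy measure which depends on the point. The description of the $n$-th space holds whenever the polynomials of degree $n$ are square integrable. The spaces exhaust $L^2$ if and only if the Khintchine measure of the process is determined by its moments. More generally, we give a necessary and sufficient condition for the density of polynomials in $L^p$, for each $1\le p<\infty$. We also prove that essential self-adjointness of the Jacobi field, determinacy of the process, and determinacy of its Kolmogorov measure are equivalent. As an application, we construct a determinate process, with polynomials dense in every $L^p$, all of whose non-constant one-dimensional projections are indeterminate.
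\end{abstract}

\section{Introduction}

A measure on the line which has an exponential moment is determinate, that is, no other measure has the same moments, and its orthogonal polynomials are complete. Since the work of M.~Riesz \cite{Riesz} it has been understood exactly when completeness holds without the exponential moment. One is led to ask the same for a L\'evy process.

Let $\mu$ be the law of a centered L\'evy process, regarded as a random distribution $\omega\in\D'$ on a manifold $X$. Let $\nu$ be its L\'evy measure and $c\ge0$ its Gaussian variance. The measures
$$\kappa(ds)=c\,\delta_0(ds)+s^2\nu(ds)\qquad\text{and}\qquad(1+s^2)^{-1}\kappa(ds)$$
are called the Kolmogorov measure and the Khintchine measure of the process. Let ${\bf P}_n$ be the orthogonal difference of the closed spaces of polynomials in $\omega$ of degree $\le n$ and of degree $\le n-1$. Lytvynov \cite[Theorem~5.1]{Ly} proved that
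\begin{equation}\label{dec}L^2(\D';\mu)=\bigoplus_{n=0}^\infty{\bf P}_n,\end{equation}
and he identified each ${\bf P}_n$ with a space of multiple stochastic integrals of the type introduced by Nualart and Schoutens \cite{NS}. He assumed that $c=0$, that $\nu$ has infinite support, and that $\int e^{\varepsilon|s|}\kappa(ds)<\infty$ for some $\varepsilon>0$.

Later work has gone in two directions. The first one keeps the exponential moment. Berezansky, Lytvynov and Mierzejewski \cite{BLM} computed the Jacobi field of the process and proved its essential self-adjointness. Das and Lytvynov \cite{DL} obtained the Nualart--Schoutens decomposition for a Kolmogorov measure $\kappa_x$ which depends on $x\in\R^d$ and may charge zero, under a locally uniform exponential bound. In the related setting of path signatures, the density theorem of \cite{Chev} also rests on an analyticity assumption.

The second direction drops the moment conditions and deals with multiple integrals. Vershik and Tsilevich \cite{VT} decomposed the $L^2$-space of an arbitrary L\'evy process, and used the orthogonal polynomials of $s^2\nu(ds)$ when this measure is determinate. Di Tella and Engelbert \cite{DE} proved that the martingales generated by a family of functions of the jump size have the chaotic representation property if and only if that family is total. These results concern integrals with respect to auxiliary martingales, and not polynomials in $\omega$ itself.

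As for the determinacy of $\mu$, the usual criteria in infinite dimensions are of Carleman type, see \cite{Inf}. Like Petersen's theorem \cite{Pet}, they require determinate one-dimensional projections.

The aim of this paper is to replace the sufficient conditions by necessary and sufficient ones. For a process with all moments finite, our results are as follows.
\begin{enumerate}
\item[(A)] For $1\le p<\infty$, the polynomials are dense in $L^p(\D';\mu)$ if and only if the polynomials of one variable are dense in $L^p(\R;(1+|s|)^{p-2}\kappa(ds))$. In particular, \eqref{dec} holds if and only if the Khintchine measure is determinate.
\item[(B)] The measure $\mu$ is determinate, among all probability measures on $\D'$, if and only if the Kolmogorov measure is determinate. This is also equivalent to the essential self-adjointness of the Jacobi field.
\item[(C)] The description of ${\bf P}_n$ is valid whether or not \eqref{dec} holds, and it needs only the moments of $\mu$ of order $2n$.
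\end{enumerate}
We prove these statements for a variable measure $\kappa_x$. The conditions are then imposed at almost every $x$, with no uniformity.

The paper is arranged as follows. In Section~2, we define the processes and recall their Fock space decomposition. In Section~3, we prove (C) (Theorem~\ref{graded}). Section~4 contains the proof of (A) (Theorem~\ref{Lp} and Corollary~\ref{L2}), and Section~5 that of (B) (Theorem~\ref{det}).

Finally, in Section~6, we apply the results to compound Poisson processes with jumps $1,2,4,\dots$ Every $p>1$ turns out to be a critical exponent in (A). Moreover, there is a determinate process, with polynomials dense in every $L^p$, for which each non-constant variable $\la\omega,\varphi\ra$ is indeterminate (Theorem~\ref{ex}). Thus, (A) and (B) cannot be obtained from the one-dimensional distributions of the process.

\section{L\'evy processes on manifolds and their Fock space decomposition}

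Let $X$ be a connected smooth Riemannian manifold and let $\sigma$ be a non-atomic Radon measure on $X$. Let $\D=C_0^\infty(X)$, and equip its dual $\D'$ with the cylinder $\sigma$-algebra. The letter $\Lambda$ always denotes a compact subset of $X$. We will consider finite Borel partitions $\{\Delta_j\}$ of $\Lambda$. A limit \emph{along fine partitions} is a limit as $\max_j\sigma(\Delta_j)\to0$; such partitions exist because $\sigma$ has no atoms.

Let $(\kappa_x)_{x\in X}$ be a Borel family of probability measures on $\R$, and set
$$m(dx,ds):=\sigma(dx)\,\kappa_x(ds),\qquad H:=L^2(X\times\R;m).$$
By the Bochner--Minlos theorem, there is a probability measure $\mu$ on $\D'$ with Fourier transform
$$\hat\mu(\varphi)=\exp\int\frac{e^{is\varphi(x)}-1-is\varphi(x)}{s^2}\,m(dx,ds),\qquad\varphi\in\D.$$
Here and below, such quotients are defined at $s=0$ by continuity. The normalization $\kappa_x(\R)=1$ is no restriction, as the total mass can be absorbed in $\sigma$. The centered processes of \cite{Ly} are those with $\kappa_x$ independent of $x$, without mass at zero, and subject to the conditions listed in the Introduction.

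Let $W$ be a Gaussian white noise on $X$ with intensity $\sigma_0(dx):=\kappa_x(\{0\})\,\sigma(dx)$. Let $N$ be an independent Poisson process on $X\times(\R\setminus\{0\})$ with intensity $\lambda:=s^{-2}m$. Set
$$I(f):=W(f(\cdot,0))+\int sf\,d(N-\lambda),\qquad f\in H.$$
Functions on $X$ are regarded as functions on $X\times\R$. The family $(I(\varphi))_{\varphi\in\D}$ has the same law as $(\la\omega,\varphi\ra)_{\varphi\in\D}$ under $\mu$.

We recall some standard facts, see \cite{Ito,Sur,LP}; spaces are complexified when necessary. Let $I_r$ be the $r$-fold integral with respect to $I$, a non-symmetric kernel being first symmetrized. The $L^2$-space of $(W,N)$ is the orthogonal sum of the spaces $I_r(H^{\hotimes r})$, $r\ge0$, and $\|I_r(G)\|_2^2=r!\,\|G\|^2$ for symmetric $G$. Integrals of functions living over disjoint subsets of $X$ are independent. For real $f\in H$,
\begin{equation}\label{exp}
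e^{iI(f)}=\E\big[e^{iI(f)}\big]\;\mathcal E\Big(\frac{e^{isf}-1}s\Big),\qquad\text{where }\mathcal E(g):=\sum_{r\ge0}\frac{I_r(g^{\otimes r})}{r!}.
\end{equation}
One has $\mathcal E(g+g')=\mathcal E(g)\mathcal E(g')$ if $gg'=0$. Each $I(f)$ is centered and, for $k\ge2$, the joint cumulants are
\begin{equation}\label{cum}
\operatorname{cum}\big(I(f_1),\dots,I(f_k)\big)=\int s^{k-2}f_1\dotsm f_k\,dm,
\end{equation}
provided that $\int|s|^{k-2}|f_j|^k\,dm<\infty$ for all $j$.

\begin{lemma}\label{gen}
The variables $I(\varphi)$, $\varphi\in\D$, generate the $\sigma$-algebra of $(W,N)$, up to null sets.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the completed $\sigma$-algebra which they generate, and put $g_t:=(e^{its}-1)/s$, so that $|g_t|\le|t|$. For a Borel set $\Delta\subset\Lambda$, the variable $I(\chi_\Delta)$ is $\mathcal G$-measurable. By \eqref{exp}, so is $\mathcal E(g_t\chi_\Delta)$. Along fine partitions of $\Lambda$,
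$$\Big\|\sum_j\big(\mathcal E(g_t\chi_{\Delta_j})-1\big)-I(g_t\chi_\Lambda)\Big\|_2^2=\sum_j(e^{a_j}-1-a_j)\to0,$$
where $a_j=\|g_t\chi_{\Delta_j}\|^2\le t^2\sigma(\Delta_j)$. Hence $I(g_t\chi_\Lambda)$ is $\mathcal G$-measurable.

If $h\in H$ is orthogonal to all $g_t\chi_\Lambda$, differentiation in $t$ gives $\int_{\Lambda\times\R}e^{its}h\,dm=0$ for all $t$ and $\Lambda$, so that $h=0$. Therefore every $I(f)$, $f\in H$, is $\mathcal G$-measurable.
\end{proof}

We may thus identify $L^p(\mu):=L^p(\D';\mu)$ with the $L^p$-space of $(W,N)$, in such a way that $\la\omega,\varphi\ra=I(\varphi)$.

Let $\Pol_n$ be the linear span of the products $\la\omega,\varphi_1\ra\dotsm\la\omega,\varphi_k\ra$ with $0\le k\le n$ and $\varphi_i\in\D$, and let $\Pol:=\bigcup_n\Pol_n$. By \cite[Theorem~25.3]{Sato}, the inclusion $\Pol_n\subset L^2(\mu)$ holds if and only if
\begin{equation}\tag{M$_n$}
\int_{\Lambda\times\R}s^{2n-2}\,dm<\infty\qquad\text{for each }\Lambda.
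\end{equation}
We write (M$_\infty$) if this is so for all $n$. Changing $\kappa_x$ on a null set, we assume that the corresponding moments of $\kappa_x$ are finite for every $x$.

Let $\K$ be the space of finite sums $\sum_kb_k(x)s^k$, where the $b_k$ are bounded Borel functions with compact support. Under (M$_\infty$), for $f,g\in\K$, the product formula reads
\begin{equation}\label{prod}
I(f)I_r(g^{\otimes r})=I_{r+1}(f\otimes g^{\otimes r})+rI_r\big((sfg)\otimes g^{\otimes(r-1)}\big)+r(f,g)_HI_{r-1}(g^{\otimes(r-1)}).
\end{equation}

\begin{remark}\label{cont}{\rm
In \cite{Ly}, one uses the continuous polynomials, spanned by $\la\omega^{\otimes k},f\ra$ with $f\in C_0^\infty(X^k)$. This makes no difference. By \eqref{cum}, the moments of $\mu$ are signed Radon measures. Hence $\|\la\omega^{\otimes k},f\ra\|_q\le C\|f\|_\infty$ for linear combinations $f$ of tensor products supported in $\Lambda^k$, whenever $q$ is even and moments of order $kq$ exist. Every $f\in C_0^\infty(X^k)$ is the limit in $C_0^\infty(X^k)$ of a sequence of such combinations. The corresponding polynomials converge pointwise and in $L^q(\mu)$. So both classes have the same closures.}
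\end{remark}

We will use the theorem of M.~Riesz in the following form, see \cite{Riesz,Berg96}. For a finite measure $\rho$ on $\R$ with all moments finite, these conditions are equivalent:
\begin{enumerate}
\item[(R1)] $\rho$ is determinate;
\item[(R2)] the polynomials are dense in $L^2((1+s^2)\rho)$;
\item[(R3)] $(s-z)\C[s]$ is dense in $L^2(\rho)$ for each $z\in\C\setminus\R$.
\end{enumerate}

\section{Orthogonalization of polynomials}

In this section, we identify ${\bf P}_n$ without knowing that the polynomials are dense. Assume (M$_n$). Let $\Pol_n^\sim$ be the closure of $\Pol_n$ in $L^2(\mu)$, and set ${\bf P}_n:=\Pol_n^\sim\ominus\Pol_{n-1}^\sim$ and ${\bf P}_0:=\R$. The projection of $\la\omega^{\otimes n},f\ra$ onto ${\bf P}_n$ is denoted by ${:}\la\omega^{\otimes n},f\ra{:}$.

For $0\le k<n$, let $\tP_k(x,\cdot)$ be $s^k$ minus its projection in $L^2(\kappa_x)$ onto the polynomials of lower degree. Let $h_k(x)$ be its squared norm, which may be zero. The Gram--Schmidt formulas show that these are Borel functions, and $h_k(x)\le\int s^{2k}\kappa_x(ds)$ is locally integrable. The spaces
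$$H_k:=\big\{b(x)\tP_{k-1}(x,s):\ b\in L^2(X;h_{k-1}\sigma)\big\},\qquad1\le k\le n,$$
are closed, mutually orthogonal subspaces of $H$. By Bessel's inequality, for bounded $b$ with compact support,
\begin{equation}\label{lower}
bs^{k-1}-b\tP_{k-1}\in H_1\oplus\dots\oplus H_{k-1}.
\end{equation}

Let ${\bf H}_n$ be the closed linear span of the integrals $I_r(g_1\otimes\dots\otimes g_r)$ with $g_j\in H_{k_j}$ and $k_1+\dots+k_r=n$, and let ${\bf H}_0:=\R$. These spaces are mutually orthogonal. In the setting of \cite{Ly}, our ${\bf H}_n$ is the space denoted there by $\mathcal I{\bf H}_n$. We write ${\bf H}_{\le n}:={\bf H}_0\oplus\dots\oplus{\bf H}_n$.

Let $\Pi_n$ be the set of partitions $\pi=\{B_1,\dots,B_r\}$ of $\{1,\dots,n\}$, the blocks being listed in a fixed order, and put $|\pi|:=r$. Define $\iota_\pi:X^r\to X^n$ by letting the $i$-th coordinate of $\iota_\pi(x_1,\dots,x_r)$ be $x_j$ for $i\in B_j$. Set
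$$D_\pi f:=f\circ\iota_\pi,\qquad\tP_\pi:=\prod_{j=1}^r\tP_{|B_j|-1}(x_j,s_j).$$

\begin{theorem}\label{graded}
Suppose that $\Pol_n\subset L^2(\mu)$. Then ${\bf P}_n={\bf H}_n$ and, for $f\in C_0^\infty(X^n)$,
\begin{equation}\label{wick}
{:}\la\omega^{\otimes n},f\ra{:}=\sum_{\pi\in\Pi_n}I_{|\pi|}\big((D_\pi f)\tP_\pi\big).
\end{equation}
\end{theorem}

\begin{proof}
We use induction on $n$, so that $\Pol_{n-1}^\sim={\bf H}_{\le n-1}$. Fix $\varphi\in\D$ and set $g_t:=(e^{its\varphi}-1)/s$. By (M$_n$) and dominated convergence, $t\mapsto g_t$ is a $C^n$ curve in $H$. We have $g_0=0$, and the $k$-th derivative at zero is $i^k\varphi^ks^{k-1}$. The map $\mathcal E:H\to L^2(\mu)$ is entire, and its $r$-th derivative at zero is $I_r$. By Fa\`a di Bruno's formula, for $k\le n$,
$$\frac{d^k}{dt^k}\Big|_{t=0}\mathcal E(g_t)=i^k\sum_{\pi\in\Pi_k}I_{|\pi|}\Big(\bigotimes_{B\in\pi}\varphi^{|B|}s^{|B|-1}\Big).$$
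By \eqref{lower}, this vector belongs to ${\bf H}_{\le k}$.

Now differentiate the identity $e^{itI(\varphi)}=\hat\mu(t\varphi)\mathcal E(g_t)$ at zero $n$ times, in $L^2(\mu)$. Using \eqref{lower} once more, we get
$$\la\omega^{\otimes n},f\ra-\sum_{\pi\in\Pi_n}I_{|\pi|}\big((D_\pi f)\tP_\pi\big)\in{\bf H}_{\le n-1}$$
for $f=\varphi^{\otimes n}$. Both terms are unchanged when $f$ is symmetrized. So the relation extends to all $f$ by polarization and Remark~\ref{cont}. The sum lies in ${\bf H}_n$, which proves \eqref{wick} and the inclusion ${\bf P}_n\subset{\bf H}_n$.

Suppose that $F=\sum_{r\le n}I_r(F_r)\in{\bf H}_n$, with $F_r$ symmetric, is orthogonal to ${\bf P}_n$. For $\pi\in\Pi_n$ with $|\pi|=r$, let $\theta_\pi$ be the image of $r!\,F_r\tP_\pi\,m^{\otimes r}$ under the map $(x_j,s_j)_{j=1}^r\mapsto\iota_\pi(x_1,\dots,x_r)$. By the Cauchy--Schwarz inequality, $\theta_\pi$ is a signed Radon measure on $X^n$. By \eqref{wick}, $\sum_\pi\theta_\pi=0$.

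Since $\sigma$ has no atoms, $\theta_\pi$ is concentrated on the set of those points whose $i$-th and $l$-th coordinates coincide exactly when $i$ and $l$ lie in one block of $\pi$. These sets are disjoint for different $\pi$, so each $\theta_\pi$ vanishes. Therefore $F_r$ is orthogonal to $\bigotimes_jb_j\tP_{|B_j|-1}$ for all bounded $b_j$ with compact support. This gives $F\perp{\bf H}_n$, that is, $F=0$.
\end{proof}

\begin{corollary}
Under {\rm(M$_n$)}, for symmetric $f\in C_0^\infty(X^n)$,
$$\big\|{:}\la\omega^{\otimes n},f\ra{:}\big\|_2^2=\sum_{\pi\in\Pi_n}\frac{n!}{\prod_{B\in\pi}|B|!}\int_{X^{|\pi|}}(D_\pi f)^2\prod_{j=1}^{|\pi|}h_{|B_j|-1}(x_j)\,d\sigma^{\otimes|\pi|}.$$
\end{corollary}

\begin{proof}
There are $n!/\prod_k\alpha_k!\,(k!)^{\alpha_k}$ partitions having $\alpha_k$ blocks of size $k$ for each $k$. They give one and the same term in \eqref{wick}, whose squared norm is $\prod_k\alpha_k!$ times the integral above. Terms with different $(\alpha_k)$ are orthogonal.
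\end{proof}

\begin{corollary}\label{closure}
Under {\rm(M$_\infty$)}, let $\mathfrak F$ be the closure of $\Pol$ in $L^2(\mu)$ and let $K$ be the closure of $\K$ in $H$. Then
$$\mathfrak F=\bigoplus_{n\ge0}{\bf P}_n=\bigoplus_{r\ge0}I_r(K^{\hotimes r}).$$
\end{corollary}

\begin{proof}
It suffices to check that $K=\bigoplus_kH_k$. One inclusion follows from \eqref{lower}. If $u\perp\K$, then $u(x,\cdot)$ is orthogonal to all polynomials in $L^2(\kappa_x)$ for a.e.\ $x$. So $u\perp H_k$ for every $k$, which gives the other inclusion.
\end{proof}

\section{Density of polynomials}

From now on, we assume (M$_\infty$). Let $\mathcal A$ be the closure of $\Pol$ in the Fr\'echet space $\bigcap_{q<\infty}L^q(\mu)$. By H\"older's inequality, $\mathcal A$ is an algebra. The first lemma is a version of the Claim in the proof of \cite[Lemma~3.3]{Ly}.

\begin{lemma}\label{alg}
For each $f\in\K$, we have $I(f)\in\mathcal A$.
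\end{lemma}

\begin{proof}
We take $f=b(x)s^k$ with $\supp b\subset\Lambda$, and use induction on $k$. For $k=0$, approximate $b$ a.e.\ by uniformly bounded functions from $\D$ with supports in a fixed compact set. By \eqref{cum}, the corresponding integrals converge in each $L^q(\mu)$.

Suppose that the statement is true for $k$ and all $b$. For a partition of $\Lambda$, put $Y_j:=I(\chi_{\Delta_j})I(\chi_{\Delta_j}f)$ and $T:=\sum_jY_j\in\mathcal A$. By \eqref{prod},
$$T=I(sf)+\int f\,dm+\sum_jI_2(\chi_{\Delta_j}\otimes\chi_{\Delta_j}f).$$
The squared $L^2$-norm of the last sum is at most $2\|f\|^2\max_j\sigma(\Delta_j)$, and tends to zero along fine partitions.

Fix an even $q$, and express moments through the cumulants \eqref{cum}. We find that $|\E Y_j^l|\le\beta(\Delta_j)$ for $1\le l\le q$, where $\beta(\Delta)=C\int_{\Delta\times\R}(1+|s|)^M\,dm$ and the constants $C,M$ do not depend on the partition. As the $Y_j$ are independent, $\E T^q\le\sum_{\pi\in\Pi_q}\beta(\Lambda)^{|\pi|}$. Thus $T$ stays bounded in every $L^q(\mu)$. By interpolation, it converges to $I(sf)+\int f\,dm$ in every $L^q(\mu)$.
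\end{proof}

The next lemma shows that the small jumps play no role in the one-dimensional problem. Its proof uses bounded point evaluations, a classical device in weighted approximation; see \cite{Berg96}, and \cite{Yud} for a related perturbation theorem. We write $S_\delta:=\{0\}\cup\{|s|>\delta\}$.

\begin{lemma}\label{oned}
Let $\rho$ be a finite measure on $\R$ with all moments finite, and let $1\le p\le q<\infty$. Suppose that the polynomials are dense in $L^p(S_{1/j};\rho)$ for each $j\ge2$. Then they are dense in
$$E:=L^q([-1,1];\rho)\oplus L^p(\{|s|>1\};\rho).$$
\end{lemma}

\begin{proof}
If the restriction of $\rho$ to $[-1,1]$ has finite support, then $E=L^p(S_{1/j};\rho)$ for large $j$, with equivalent norms. So suppose that this support is infinite, and that a non-zero real $u\in E^*\subset L^1(\rho)$ annihilates the polynomials.

The function $\Gamma(z):=\int(s-z)^{-1}u(s)\,\rho(ds)$ satisfies $\Gamma(\bar z)=\overline{\Gamma(z)}$ and $|\Gamma(z)|\le C/|\Imag z|$, and it is not identically zero. For a polynomial $Q$, the quotient $(Q(s)-Q(z))/(s-z)$ is a polynomial in $s$. Hence
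\begin{equation}\label{cauchy}
|Q(z)\Gamma(z)|=\Big|\int\frac{Q(s)u(s)}{s-z}\,\rho(ds)\Big|\le\frac{C\|Q\|_E}{|\Imag z|}.
\end{equation}

We note that $\log|\Gamma|$ is locally integrable on $\C$ with respect to area. Indeed, let $\phi$ be a M\"obius map of the unit disc onto the upper half-plane with $\Gamma(\phi(0))\ne0$. Then $\Imag\phi(w)\ge c(1-|w|)$, so that $\log^+|\Gamma\circ\phi|$ is integrable over the disc. By the sub-mean value inequality at $0$, so is $\log^-|\Gamma\circ\phi|$. It remains to observe that $\phi'$ is bounded on the preimage of any bounded set.

Take logarithms in \eqref{cauchy} and average the subharmonic function $\log|Q|$ over discs of radius one. This gives
\begin{equation}\label{bpe}\sup_{|z|\le2}|Q(z)|\le C\|Q\|_E.\end{equation}

We claim that $\|Q\|_E\le C\|Q\|_{L^p(S_{1/j};\rho)}$ for some $j$ and all $Q$. Otherwise there are polynomials with $\|Q_j\|_E=1$ and $\|Q_j\|_{L^p(S_{1/j};\rho)}\to0$. By \eqref{bpe}, a subsequence converges locally uniformly in $\{|z|<2\}$. The limit vanishes $\rho$-a.e.\ on $[-1,1]$, hence on an infinite subset of $[-1,1]$, hence identically. Then $\|Q_j\|_E\to0$ along this subsequence, which is absurd.

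Thus, $\sup_{[-1,1]}|Q|\le C_1\|Q\|_{L^p(S_{1/j};\rho)}$ for all large $j$, with one constant $C_1$. As the support is infinite, there is a closed set $A\subset[-1,1]\setminus\{0\}$ with $0<\rho(A)<C_1^{-p}$. Take a large $j$ with $A\subset S_{1/j}$, and approximate $\chi_A$ by polynomials in $L^p(S_{1/j};\rho)$. We obtain $1\le C_1\rho(A)^{1/p}<1$, a contradiction.
\end{proof}

\begin{theorem}\label{Lp}
Assume {\rm(M$_\infty$)} and let $1\le p<\infty$. Then $\Pol$ is dense in $L^p(\D';\mu)$ if and only if, for $\sigma$-a.e.\ $x\in X$, the polynomials are dense in $L^p\big(\R;(1+|s|)^{p-2}\kappa_x(ds)\big)$.
\end{theorem}

\begin{proof}
Put $\rho_x:=(1+|s|)^{p-2}\kappa_x$ and $m_p(dx,ds):=\sigma(dx)\rho_x(ds)$.

\smallskip
\emph{Sufficiency.} Fix $\varphi\in\D$, let $\Lambda:=\supp\varphi$, and take an even $q>\max(p,2)$. Consider the space
$$E_\Lambda:=L^q(\Lambda\times[-1,1];m_p)\oplus L^p(\Lambda\times\{|s|>1\};m_p).$$
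If $u\in E_\Lambda^*$ annihilates $\K$, then $\int u(x,s)s^k\rho_x(ds)=0$ for a.e.\ $x\in\Lambda$ and all $k$. By the hypothesis and Lemma~\ref{oned}, $u(x,\cdot)=0$ for a.e.\ $x$. So $\chi_\Lambda\K$ is dense in $E_\Lambda$.

Next, we have
\begin{equation}\label{Ibound}\|I(f)\|_p\le C\|f\|_{E_\Lambda},\qquad f\in H\cap E_\Lambda.\end{equation}
For $f$ supported in $\{|s|\le1\}$, even $\|I(f)\|_q$ has this bound, by \eqref{cum} and H\"older's inequality. Over $\Lambda\times\{|s|>1\}$, the process $N$ consists of a Poisson number of independent, identically distributed points. For $f$ supported there, we condition on this number and apply Minkowski's inequality. This gives $\|I(f)\|_p\le C\|sf\|_{L^p(\lambda)}\le C'\|f\|_{L^p(m_p)}$, and \eqref{Ibound} follows.

Let $g:=(e^{is\varphi}-1)/s$. Then $|g|\le\|\varphi\|_\infty$ and $|sg|\le2$. Choose $f_k$ in the complexification of $\chi_\Lambda\K$ with $f_k\to g$ in $E_\Lambda$. For a partition of $\Lambda$, the product $\prod_j(1+I(f_k\chi_{\Delta_j}))$ belongs to $\mathcal A$ by Lemma~\ref{alg}. By \eqref{Ibound} and the independence of the factors, as $k\to\infty$ it converges in $L^p(\mu)$ to
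$$T:=\prod_j\big(1+I(g\chi_{\Delta_j})\big).$$
So $T$ lies in the $L^p$-closure of $\Pol$. Since $\mathcal E(g)=\prod_j\mathcal E(g\chi_{\Delta_j})$, along fine partitions we have
$$\|\mathcal E(g)-T\|_2^2=e^{\|g\|^2}-\prod_j\big(1+\|g\chi_{\Delta_j}\|^2\big)\to0.$$
By \eqref{cum}, the joint cumulants of $I(g\chi_\Delta)$ and its conjugate are $O(\sigma(\Delta))$. Therefore
$$\E|T|^q\le\prod_j\big(1+C\sigma(\Delta_j)\big)\le e^{C\sigma(\Lambda)},$$
and $T\to\mathcal E(g)$ in $L^p(\mu)$. By \eqref{exp}, $e^{i\la\omega,\varphi\ra}$ lies in the closure of $\Pol$. These exponentials are total in $L^p(\mu)$, by the uniqueness of Fourier transforms.

\smallskip
\emph{Necessity.} Suppose that $\Pol$ is dense. Fix $\Lambda$ and $\delta>0$. We first show that the restrictions of functions from $\K$ are dense in $L^p(\Lambda\times S_\delta;m_p)$.

Put $U:=\Lambda\times\{|s|>\delta\}$, so that $\lambda(U)<\infty$. On $U$, the measures $m_p$ and $|s|^p\lambda$ are comparable. So a continuous functional on our space has the form
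$$\ell(f)=\int_\Lambda v(x)f(x,0)\,\sigma_0(dx)+\int_Uu\,sf\,d\lambda,$$
with $v\in L^{p'}(\Lambda;\sigma_0)$, $u\in L^{p'}(U;\lambda)$ and $1/p+1/p'=1$. Suppose that $\ell\ne0$ annihilates $\K$. Multiplying $v$ and $u$ by the indicator of $\{x:|v(x)|\le c\}$, with $c$ large, we may assume that $v$ is bounded.

Let $G:=W(v)$ and $\psi(t):=e^{-t^2}$, and define
\begin{align*}
F:={}&\chi_{\{N(U)=0\}}\Big(\psi(G)G-\psi'(G)\|v\|^2_{L^2(\sigma_0)}-\psi(G)\int_Uu\,d\lambda\Big)\\
&+\chi_{\{N(U)=1\}}\,\psi(G)\int_Uu\,dN.
\end{align*}
(This is the Skorohod integral of a truncation of the kernel of $\ell$, but we will not use this.) The first term is bounded. Hence $F\in L^{p'}(\mu)$, also for $p'=\infty$.

Take $P=Q(I(\Phi))\in\Pol$, where $\Phi\in\D^k$ and $Q$ is a polynomial on $\R^k$. Put $Y:=I(\Phi)-\int_Us\Phi\,dN$. The pair $(G,Y)$ is independent of the restriction of $N$ to $U$, and $Y-W(\Phi)$ is independent of $W$. The first fact gives
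\begin{align*}
e^{\lambda(U)}\E[FP]={}&\E\big[\big(\psi(G)G-\psi'(G)\|v\|^2\big)Q(Y)\big]\\
&+\E\Big[\psi(G)\int_Uu\,\big(Q(Y+s\Phi(x))-Q(Y)\big)\,d\lambda\Big].
\end{align*}
By the second fact and Gaussian integration by parts, the first summand is $\E\big[\psi(G)\int v\,\Phi\cdot\nabla Q(Y)\,d\sigma_0\big]$. Therefore
$$e^{\lambda(U)}\E[FP]=\E\big[\psi(G)\,\ell(f_Y)\big],\qquad f_y(x,s):=\frac{Q(y+s\Phi(x))-Q(y)}s.$$
For each $y\in\R^k$ we have $f_y\in\K$. So $\E[FP]=0$ for all $P\in\Pol$, and $F=0$. Looking at the event $\{N(U)=1\}$, we get $u=0$. Then $\ell|_\K=0$ forces $v=0$. This contradiction proves the asserted density.

Now choose a countable subset of $C_0(\R)$ which is dense in the uniform norm. Each of its elements is a limit in $L^p(\Lambda\times S_{1/j};m_p)$ of functions from $\K$. By Fubini's theorem, a subsequence converges in $L^p(S_{1/j};\rho_x)$ for a.e.\ $x\in\Lambda$. Hence, for a.e.\ $x\in X$, the polynomials are dense in $L^p(S_{1/j};\rho_x)$ for all $j\ge2$. Lemma~\ref{oned} with $q=p$ completes the proof.
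\end{proof}

Taking $p=2$, and using (R2) and Theorem~\ref{graded}, we arrive at the final form of \cite[Theorem~5.1]{Ly}.

\begin{corollary}\label{L2}
Under {\rm(M$_\infty$)}, we have ${\bf P}_n={\bf H}_n$ for all $n$. The decomposition $L^2(\D';\mu)=\bigoplus_{n\ge0}{\bf P}_n$ holds if and only if the measure $(1+s^2)^{-1}\kappa_x(ds)$ is determinate for $\sigma$-a.e.\ $x$.
\end{corollary}

\section{The Jacobi field and the moment problem}

For $\varphi\in\D$, let $a(\varphi)$ be the operator of multiplication by $\la\omega,\varphi\ra$ in the complexified space $\mathfrak F$, with domain $\Pol$. These symmetric operators form the Jacobi field of $\mu$.

We say that a probability measure $\mu'$ on $\D'$ has the moments of $\mu$ if each $P\in\Pol$ is $\mu'$-integrable and $\int P\,d\mu'=\int P\,d\mu$. No independence property is assumed of $\mu'$. The measure $\mu$ is determinate if this implies $\mu'=\mu$.

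\begin{lemma}\label{esa}
If $\kappa_x$ is determinate for a.e.\ $x$ with $\varphi(x)\ne0$, then $a(\varphi)$ is essentially self-adjoint.
\end{lemma}

\begin{proof}
Let $J$ be the operator of multiplication by $s\varphi(x)$ in $K$, with domain $\K$. Suppose that $u\in K$ is orthogonal to $(J-z)\K$, where $z=\pm i$. For a.e.\ $x$, the function $u(x,\cdot)$ is then orthogonal to $(s\varphi(x)-z)\C[s]$ in $L^2(\kappa_x)$. If $\varphi(x)\ne0$, it vanishes by (R3). If $\varphi(x)=0$, it is orthogonal to $\C[s]$. So $u\perp\K$, and $u=0$. Thus, $J$ is essentially self-adjoint.

It follows that the operator
$$J_r:=J\otimes1\otimes\dots\otimes1+\dots+1\otimes\dots\otimes1\otimes J$$
is essentially self-adjoint in $K^{\hotimes r}$ on the span of the vectors $g^{\otimes r}$, $g\in\K$, see \cite[Sect.~VIII.10]{RS}. We transfer $J_r$ to $I_r(K^{\hotimes r})$, and denote its domain there by $\mathcal L_r$.

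By \eqref{prod}, Lemma~\ref{alg} and induction, $\mathcal L_r\subset\mathcal A$. So each $G\in\mathcal L_r$ is an $L^4$-limit of polynomials, and hence lies in the domain of the closure of $a(\varphi)$. By \eqref{prod},
$$\overline{a(\varphi)}\,G=a^+G+J_rG+a^-G.$$
Here the creation operator $a^+:I_r(K^{\hotimes r})\to I_{r+1}(K^{\hotimes(r+1)})$ has norm at most $\sqrt{r+1}\,\|\varphi\|_H$, and $a^-$ is its adjoint.

We finish with Carleman's argument for Jacobi matrices, applied to the grading by $r$ instead of the grading by degree. Let $a(\varphi)^*F=\pm iF$. By Corollary~\ref{closure}, $F=\sum_rF_r$ with $F_r\in I_r(K^{\hotimes r})$; put $F_{-1}:=0$. Testing against $\mathcal L_r$, we see that $F_r$ is in the domain of the self-adjoint operator $J_r^*$, and
$$a^+F_{r-1}+J_r^*F_r+a^-F_{r+1}=\pm iF_r.$$
Take the scalar product with $F_r$, pass to imaginary parts, and sum over $r\le R$. The sum telescopes, and
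$$\sum_{r\le R}\|F_r\|^2=\big|\Imag(a^-F_{R+1},F_R)\big|\le\sqrt{R+1}\,\|\varphi\|_H\|F_R\|\,\|F_{R+1}\|.$$
Since $\sum_R\|F_R\|\,\|F_{R+1}\|<\infty$, the right hand side has lower limit zero. Hence $F=0$.
\end{proof}

The next argument is familiar from the finite-dimensional moment problem, see \cite{Fug}.

\begin{lemma}\label{same}
Suppose that $a(\varphi)$ is essentially self-adjoint and that $\mu'$ has the moments of $\mu$. Then
\begin{equation}\label{eq}
\int e^{it\la\omega,\varphi\ra}P\,d\mu'=\int e^{it\la\omega,\varphi\ra}P\,d\mu,\qquad t\in\R,\ P\in\Pol.
\end{equation}
\end{lemma}

\begin{proof}
For $z\notin\R$, choose polynomials $P_k$ such that $(\la\omega,\varphi\ra-z)P_k\to P$ in $L^2(\mu)$. Each polynomial has the same norm in $L^2(\mu)$ and in $L^2(\mu')$. So $P_k\to P/(\la\omega,\varphi\ra-z)$ in both spaces, and this limit has the same integral with respect to $\mu$ and $\mu'$. Thus, the images of $P\mu$ and $P\mu'$ under $\la\cdot,\varphi\ra$ have the same Cauchy transform, and they coincide.
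\end{proof}

\begin{theorem}\label{det}
Assume {\rm(M$_\infty$)}.
\begin{enumerate}
\item[\rm(i)] For $\varphi\in\D$, the operator $a(\varphi)$ is essentially self-adjoint if and only if $\kappa_x$ is determinate for $\sigma$-a.e.\ $x$ with $\varphi(x)\ne0$.
\item[\rm(ii)] The measure $\mu$ is determinate if and only if $\kappa_x$ is determinate for $\sigma$-a.e.\ $x$.
\end{enumerate}
\end{theorem}

\begin{proof}
Sufficiency in (i) is Lemma~\ref{esa}. Sufficiency in (ii) follows from it and Lemma~\ref{same} with $P=1$, which gives $\hat\mu'=\hat\mu$.

To prove necessity, consider the pairs $(x,\rho)$ such that $\rho\ne\kappa_x$ is a probability measure with the moments of $\kappa_x$. They form a Borel set, whose projection to $X$ is the set $Z$ of those $x$ for which $\kappa_x$ is indeterminate. By the Jankov--von Neumann theorem \cite[Theorem~18.1]{Kech}, $Z$ is universally measurable and there is a universally measurable selection over $Z$. After a change on a null set, we obtain a Borel family $(\kappa'_x)_{x\in X}$ with the same moments as $(\kappa_x)_{x\in X}$, such that $\kappa'_x\ne\kappa_x$ for a.e.\ $x\in Z$. By \eqref{cum}, the corresponding measure $\mu'$ has the moments of $\mu$.

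Suppose that \eqref{eq} holds for this $\mu'$ and some $\varphi$. Taking $P=1$, we get $\hat\mu'(t\varphi)=\hat\mu(t\varphi)\ne0$. For $P=\la\omega,\xi\ra$ with $\xi\in\D$, formula \eqref{exp} gives
$$\int e^{it\la\omega,\varphi\ra}P\,d\mu=\hat\mu(t\varphi)\int\xi\,\frac{e^{its\varphi}-1}s\,dm,$$
and similarly for $\mu'$. Cancel $\hat\mu(t\varphi)$ and differentiate in $t$:
$$\int_X\xi(x)\varphi(x)\int_\R e^{its\varphi(x)}\,(\kappa_x-\kappa'_x)(ds)\,\sigma(dx)=0,\qquad\xi\in\D,\ t\in\R.$$
Letting $t$ run over the rationals, we conclude that $\kappa_x=\kappa_x'$ for a.e.\ $x$ with $\varphi(x)\ne0$. Hence $\sigma(Z\cap\{\varphi\ne0\})=0$.

If $a(\varphi)$ is essentially self-adjoint, then \eqref{eq} holds by Lemma~\ref{same}, and (i) follows. If $\mu$ is determinate, then \eqref{eq} holds for every $\varphi$, and so $\sigma(Z)=0$.
\end{proof}

\begin{remark}{\rm
Suppose that $\kappa_x=\kappa$ does not depend on $x$, and $\sigma\ne0$. By \eqref{prod}, multiplication by $\la\omega,\varphi\ra$ is then bounded on each ${\bf H}_{\le n}$. So Theorem~\ref{det} applies equally to the Jacobi field defined on finite sums of the ${:}\la\omega^{\otimes n},f\ra{:}$, as in \cite{Ly,BLM}.

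There are three possible cases. If $\kappa$ is determinate, then \eqref{dec} holds, the field is essentially self-adjoint, and $\mu$ is determinate. If $\kappa$ is indeterminate but N-extremal (that is, the polynomials are dense in $L^2(\kappa)$), then \eqref{dec} still holds, while the other two properties fail. For every other $\kappa$, all three properties fail.}
\end{remark}

\section{Lacunary compound Poisson processes}

In this section, $\sigma\ne0$ and $\kappa_x=\kappa:=\sum_{n\ge0}w_n\delta_{2^n}$, where $w_n>0$ and $\sum_nw_n=1$. None of the examples has an exponential moment. We first show that the condition of Theorem~\ref{Lp} does depend on $p$, as in the one-dimensional theory \cite{BC}.

\begin{proposition}\label{lac}
{\rm(i)} If $w_n=c\,2^{-an^2/2}$ with $a>1$, then $\Pol$ is dense in $L^p(\mu)$ for $1\le p<a$, and is not dense for $p>a$.

{\rm(ii)} If $w_n=c\,e^{-n^3}$, then $\Pol$ is dense in $L^p(\mu)$ for all $1\le p<\infty$, and $\mu$ is determinate.
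\end{proposition}

\begin{proof}
Let $\rho=\sum_nr_n\delta_{2^n}$ with $r_n=w_n2^{O(n)}$. For $l\ge k$, put
$$Q_{k,l}(s):=\prod_{0\le j\le l,\ j\ne k}(1-2^{-j}s).$$
Then $|Q_{k,l}(2^k)|\ge\gamma^22^{k(k+1)/2}$, where $\gamma:=\prod_{j\ge1}(1-2^{-j})$, and $Q_{k,l}(2^k)$ has a limit $b_k\ne0$ as $l\to\infty$. Moreover, $Q_{k,l}(2^n)=0$ for $k\ne n\le l$, and $|Q_{k,l}(2^n)|\le2^{n(n+1)/2}$ for $n>l$.

If $\sum_nr_n2^{pn(n+1)/2}<\infty$, it follows that $Q_{k,l}\to b_k\chi_{\{2^k\}}$ in $L^p(\rho)$, so the polynomials are dense in $L^p(\rho)$. Together with Theorems~\ref{Lp} and \ref{det} and with (R2), this proves (ii) and the first part of (i).

Lagrange's formula gives $Q(0)=\sum_{n\le l}Q(2^n)/Q_{n,l}(2^n)$ for $l\ge\deg Q$. Apply it to $sQ(s)$ and let $l\to\infty$. We get $\sum_n2^nb_n^{-1}Q(2^n)=0$ for all polynomials $Q$. In case (i) with $p>a$, we have $\sum_n2^n|b_n|^{-1}r_n^{-1/p}<\infty$. So the left hand side defines a non-zero continuous functional on $L^p(\rho)$, and Theorem~\ref{Lp} applies.
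\end{proof}

Berg \cite{Berg85} discovered that convolution can destroy determinacy. In case (ii), this happens to every projection of the process.

\begin{theorem}\label{ex}
Let $w_n=c\,e^{-n^3}$, so that $\mu$ is determinate and $\Pol$ is dense in each $L^p(\mu)$, $1\le p<\infty$. Let $\varphi\in\D$ be non-zero on a set of positive $\sigma$-measure. Then the law of $\la\omega,\varphi\ra$ is indeterminate, and the polynomials are not even dense in its $L^1$-space.
\end{theorem}

\begin{proof}
Multiplying $\varphi$ by a constant, we may assume that $\Delta:=\{1\le\varphi\le2\}$ has positive measure. Let $\Lambda:=\supp\varphi$. The variable $S:=\int s\varphi\,dN$ differs from $\la\omega,\varphi\ra$ by a constant. Its law $\eta$ has an atom at zero, since $\lambda(\Lambda\times\R)<\infty$. We will prove that, for all polynomials $Q$,
\begin{equation}\label{last}|Q(0)|\le C\int_{(0,\infty)}|Q|\,d\eta.\end{equation}
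Then $\chi_{\{0\}}$ is not an $L^1(\eta)$-limit of polynomials, and $\eta$ is indeterminate by (R2).

For $n\ge10$ and $0\le j<n^2$, let $\Omega_{n,j}$ be the event that, over $\Lambda$, the process $N$ has one point in $\Delta\times\{2^n\}$, $j$ points in $\Delta\times\{1\}$, and no other points. These events are disjoint, and
$$\mathbb P(\Omega_{n,j})=e^{-\lambda(\Lambda\times\R)}\,\sigma(\Delta)4^{-n}w_n\,\frac{(\sigma(\Delta)w_0)^j}{j!}\ge e^{-Cn^3}.$$
Let $\zeta_0,\zeta_1,\dots\in[1,2]$ be independent, each distributed as $\varphi$ under the normalized restriction of $\sigma$ to $\Delta$. Given $\Omega_{n,j}$, the variable $S$ has the law of
$$t_{n,j}:=2^n\zeta_0+\zeta_1+\dots+\zeta_j.$$
Since $2n^2\le2^n/4$, we have $2^n\zeta_0\le t_{n,j}\le\frac542^n\zeta_0$. In particular, these points are distinct.

Apply Lagrange's formula with the nodes $t_{n,j}$, $n\le l$, where $l$ is large:
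$$Q(0)=\sum_{n,j}\frac{Q(t_{n,j})}{d_{n,j}},\qquad d_{n,j}:=\prod_{(k,i)\ne(n,j)}\Big(1-\frac{t_{n,j}}{t_{k,i}}\Big).$$
We bound the moduli of the factors from below.
\begin{itemize}
\item For $k<n$, a factor is at least $\frac452^{n-k}-1\ge2^{n-k-2}$.
\item For $k=n$, it is at least $2^{-n-2}$, because $|t_{n,i}-t_{n,j}|\ge1$.
\item For $k>n$, it is at least $1-\frac542^{n-k}\ge\exp(-3\cdot2^{n-k})$.
\end{itemize}
Hence, uniformly in $j$, $l$ and the $\zeta$'s,
$$\log_2|d_{n,j}|\ge\sum_{k=10}^{n-1}k^2(n-k-2)-O(n^3)=\frac{n^4}{12}-O(n^3).$$
Consequently, $|d_{n,j}|^{-1}\le C\,\mathbb P(\Omega_{n,j})$. Taking expectations over the $\zeta$'s, we get
$$|Q(0)|\le C\sum_{n,j}\mathbb P(\Omega_{n,j})\,\E|Q(t_{n,j})|=C\sum_{n,j}\E\big[|Q(S)|\chi_{\Omega_{n,j}}\big].$$
As $S>0$ on each $\Omega_{n,j}$, this implies \eqref{last}.
\end{proof}

\begin{remark}{\rm
The proof of \eqref{last} remains valid when $\sigma$ is a Dirac measure, in which case the whole process reduces to the single variable $S$. So the assumption that $\sigma$ is non-atomic cannot be omitted from Theorem~\ref{Lp}, Corollary~\ref{L2}, or Theorem~\ref{det}.}
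\end{remark}

\end{document}
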